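\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[headings]{fullpage}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem*{mthm*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\V}{\mathbb{V}}
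\newcommand{\dd}{\mathfrak{d}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\tensor}{\otimes}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}
\title[A Tate--Voloch theorem in families]{A Tate--Voloch theorem for sections of abelian schemes over curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a section of an abelian scheme over a curve, defined over a $p$-adic field. We prove that $P(t)$ can be $p$-adically close to a torsion point of its fiber only when $t$ is close to a parameter at which $P$ is exactly torsion. If $P$ generates a subgroup scheme of relative dimension at least two, then on any bounded part of the curve it stays a fixed distance from all torsion outside finitely many arbitrarily small discs. This extends the Tate--Voloch conjecture to one-parameter families, strengthens the finiteness theorem of Masser and Zannier on bounded sets, and answers a question of Lawrence and Zannier for sections over curves. Nothing is assumed about $p$, the reduction of the family, or the order of the torsion. The proof combines the complex Betti leaves of Ulmer and Voloch with $p$-adic periods.
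\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
This paper concerns near misses between a section of a family of abelian varieties and the torsion of the fibers. On an elliptic surface, a section of infinite order typically meets the torsion multisections infinitely often. Ulmer and Urz\'ua \cite{UU} bounded the number of tangencies among these intersections over $\C$. Ulmer and Voloch \cite{UV} treated characteristic $p$, and over $\C$ they introduced a two-parameter family of ``complex Betti leaves,'' whose contact with a section is measured by Manin's homomorphism \cite{Manin}. In relative dimension at least two, merely meeting the torsion is unlikely. It happens only finitely often, by work of Masser, Zannier and Corvaja \cite{MZ10,CMZ,MZ20}, which Gao and Habegger \cite{GH} extended to bases of any dimension.

Over $\C_p$ one expects more: an intersection which is unlikely to occur should also be unlikely to \emph{almost} occur. Tate and Voloch \cite{TV} conjectured that the torsion points of a semi-abelian variety which are not on a given subvariety stay a fixed distance from it. They proved this for tori, and Scanlon \cite{Scanlon} proved it for semi-abelian varieties over $\overline\Q_p$. There are analogs for ordinary CM points \cite{Habegger,Qiu}; see \cite{Voloch} for a survey. Lawrence and Zannier \cite[Question~1.1]{LZ} asked whether such a statement holds in families, and proved that the torsion parameters of a section are discrete. Discreteness gives no uniform bound, because $\C_p$ is not locally compact. Scanlon's method uses difference equations satisfied by the torsion of a fixed group, and these are not available when the group moves. We know of no earlier general result on uniform distances in non-isotrivial families. Here we settle the case of a section over a curve.

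Let $K$ be a finite extension of $\Q_p$, let $\CC/K$ be a smooth, geometrically connected curve, let $\pi:\cA\to\CC$ be an abelian scheme, and let $P$ be a section of $\pi$. Put
\[Z(P)=\{t\in\CC(\C_p)\mid P(t)\text{ is torsion}\},\]
and let $g(P)$ be the dimension of the Zariski closure of $\Z P$ in the generic fiber. A \emph{bounded domain} $U\subset\CC(\C_p)$ is a finite union of affinoid subdomains. Distances $d\le1$ are measured in projective embeddings, with $d(t,\emptyset)=1$. Over a bounded domain, the choice of embeddings changes them only by bounded factors.

\begin{mthm*}
Let $U\subset\CC(\C_p)$ be a bounded domain.
\begin{enumerate}
\item There are constants $c>0$ and $\kappa\ge1$ such that
\[d\left(P(t),\cA_{t,\tors}\right)\ge c\,d\left(t,Z(P)\right)^{\kappa}\qquad\text{for all }t\in U.\]
\item If $g(P)\ge2$, then $Z(P)\cap U$ is finite, and $d(P(t),\cA_{t,\tors})$ has a positive lower bound on the complement in $U$ of any neighborhood of this finite set.
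\end{enumerate}
\end{mthm*}

The finiteness in (2) is known from the work cited above, although our proof of it uses neither heights nor point counting. The lower bounds are new. The restriction to bounded domains is part of the question in \cite{LZ}, where it is shown that torsion parameters can accumulate at a degenerate fiber. We do not treat bases of higher dimension or families defined only over $\C_p$, and when $g(P)\ge2$ our constant $c$ is not effective.

For $g(P)=1$, the theorem follows quickly from Manin's differential equation (Section~\ref{s:log}). For $g(P)\ge2$, the argument has a global part and a local part. The global part (Section~\ref{s:leaves}) uses monodromy to show that an \emph{algebraic} one-parameter family of complex Betti leaves, or of their limits, cannot sweep out $P$. The local part produces such a family from any sequence of near misses $t_n$ without a convergent subsequence. We first bound the ramification of $t_n$ by Jensen's formula (Section~\ref{s:ram}), and then view $t_n$ as a point with values in Fontaine's ring $B_\dR^+$ (Section~\ref{s:periods}). If the ramification bound grows with $n$, a uniformizer of $B_\dR^+$, suitably rescaled, becomes the parameter of the family. If it does not, the family comes from a Galois group attached to a point of the Berkovich curve.

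\subsection{Attributions}
Separating ramified from unramified points is a feature of the $p$-adic proofs of the Manin--Mumford conjecture by Raynaud \cite{Raynaud}, Coleman \cite{Coleman} and Buium \cite{Buium}, and of recent work of Dogra and Pandit \cite{DP}, all for a fixed abelian variety. Coleman's argument is the model for our ramified case. The idea of contradicting monodromy with an algebraic curve of Betti coordinates comes from \cite{MZ10}. Lemma~\ref{lemma:lift} is in the spirit of Colmez's study of algebraic numbers in $B_\dR^+$ \cite{Colmez}, and the last step of Section~\ref{s:periods} is a form of Hyodo's non-splitting theorem \cite{Hyodo}. For isotrivial families we rely on Scanlon's theorem.

\section{The logarithm and the Manin map}\label{s:log}
Keep the notation above, let $g$ be the relative dimension of $\cA$, and normalize $|p|=1/p$. We enlarge $K$ whenever convenient, and we fix an isomorphism $\overline K\cong\C$ in order to speak of monodromy. Vector bundles are normed using local frames. Constants implied by $\ll$ and $\asymp$ never depend on the points under discussion.

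The $p$-adic logarithm $\cA_t(\C_p)\to\Lie\cA_t$ has kernel $\cA_{t,\tors}$. Put
\[\ell(t)=\log P(t).\]
This function is locally analytic and Galois equivariant, and its zero set is $Z(P)$. If $P$ has infinite order, then $Z(P)$ is countable, so $\ell$ does not vanish identically on any disc. Over $U$, the exponential converges on a ball of fixed radius. Thus when $|\ell(t)|$ is small,
\[y(t):=P(t)-\exp\ell(t)\]
is the torsion point nearest to $P(t)$, and in general
\begin{equation}\label{eq:dist}
d(P(t),\cA_{t,\tors})\asymp\min(1,|\ell(t)|)\qquad(t\in U).
\end{equation}
We will prove part (1) of the Main Theorem in the following form.
\begin{itemize}
\item[$(\dagger)$] There is a $\kappa\ge1$ with this property. For each $\varepsilon>0$, every $t\in U$ with $|\ell(t)|$ small enough is the center of a disc of radius $\ll|\ell(t)|^{1/\kappa}$ on which $\ell$ is analytic, is bounded by $\varepsilon$, and has a zero.
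\end{itemize}

\subsection{The logarithm sheaf}
Let $\T$ be the $\Z_p$-local system on $\cA$ whose stalk at $Q\in\cA_t$ is the Tate module of the 1-motive $[\Z\to\cA_t]$, $1\mapsto Q$:
\[\T_Q=\varprojlim_j\ \{(n,Q')\in\Z\times\cA_t\mid p^jQ'=nQ\}\big/\Z(p^j,Q).\]
Put $\V=\T\tensor\Q_p$. There is an exact sequence
\[0\to\T_0\to\T\xrightarrow{\deg}\Z_p\to0,\qquad\T_0=\pi^*T_p\cA.\]
Over $\cA[N]$, the element $N^{-1}(N,0)$ is a section of $\V$ of degree 1. We write $v_y$ for its value at a torsion point $y$. If $v\in\T_y$ has degree 1, then
\begin{equation}\label{eq:class}
\text{the class of $v-v_y$ in $V_p\cA_t/T_p\cA_t$ is the $p$-primary part of $y$.}
\end{equation}

The local system $\V$ is de Rham at the points of the zero section, and so it is de Rham \cite[Thm.~3.9]{LiuZhu}. By \cite[Thm.~1.1]{DLLZ}, there is a tensor functor $D_\dR^{\rm alg}$ from de Rham local systems $\mathbb L$ on a smooth variety $S/K$ to filtered algebraic vector bundles with regular connection, together with canonical isomorphisms
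\begin{equation}\label{eq:DLLZ}
H^i_{\text{\'et}}(S_{\overline K},\mathbb L)\tensor B_\dR\cong H^i_\dR(S,D_\dR^{\rm alg}\mathbb L)\tensor_KB_\dR.
\end{equation}
Let $\HH=D_\dR^{\rm alg}\V$. It is an extension
\[0\to\HH_0\to\HH\xrightarrow{\deg}\OO_\cA\to0,\]
where $\HH_0$ is the pull-back of the first de Rham homology of $\cA/\CC$ \cite[Thm.~8.8]{Scholze}. The subbundle $\FF=\mathrm{Fil}^0\HH$ has rank $g+1$ and surjects onto $\OO_\cA$. We write
\[\pr:\HH\to\HH/\FF=\pi^*\Lie\cA\]
for the projection. The section $v_y$ gives a horizontal section $y\mapsto h_y$ of $\HH|_{\cA[N]}$, which has degree 1 and lies in $\FF$.

Horizontal sections of $\HH$ converge on balls of a fixed radius about the points of $\pi^{-1}(U)$, and their norms vary by bounded factors on these balls.

\begin{lemma}\label{lemma:log}
Let $t\in U$ with $|\ell(t)|$ small, and let $h$ be the horizontal section on the ball about $y=y(t)$ whose value at $y$ is $h_y$. With a suitable choice of the sign of $\pr$, we have $\ell=\pr(P^*h)$ near $t$.
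\end{lemma}

\begin{proof}
Let $f$ be a local section of $\FF$ of degree 1. Since $\FF\cap\HH_0$ is horizontal along the fibers of $\pi$, the relative form $\pr\nabla f$ does not depend on $f$. It is therefore a global 1-form on each fiber, with values in the Lie algebra. Its class is the image under $\pr$ of the extension class of $\HH$ on that fiber. By Kummer theory, the extension class of $\V$ in $H^1_{\text{\'et}}(\cA_t,V_p\cA_t)=\End(V_p\cA_t)$ is $\pm1$. By \eqref{eq:DLLZ}, the same holds for $\HH$ on all closed fibers. So we may fix the sign so that $\pr\nabla f=-d\log$. Along the fibers we then have $d\pr(h)=\pr\nabla(h-f)=d\log$.

Extend $y$ to a torsion section over a very small disc about $t$. Both $\pr(h)$ and $\log$ vanish on this section, and both are analytic on its translates by the ball of fixed radius in the fibers. They therefore agree there.
\end{proof}

The loci $\pr(h)=0$, for horizontal $h$ of degree 1, are the analogs in any dimension of the complex Betti leaves of \cite[\S4]{UV}.

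\begin{defn}
The section $P$ is \emph{nondegenerate} if $g(P)=g$ and there is no finite cover of $\CC$ over which $\cA$ has a non-zero constant quotient where the image of $P$ is constant.
\end{defn}

The automorphisms of a fiber of $\HH$ which fix $\HH_0$ pointwise and preserve $\deg$ will be called \emph{translations}.

\begin{lemma}\label{lemma:mono}
If $P$ is nondegenerate, the algebraic monodromy group of $P^*\HH$ contains all translations. In particular, every proper horizontal subbundle of $P^*\HH$ lies in $P^*\HH_0$.
\end{lemma}

\begin{proof}
For the Betti realization, and so for $P^*\V$, this is a theorem of Andr\'e \cite{Andre}; see also \cite{Bertrand}. Indeed, by his normality theorem the translations in the monodromy group form the homology of an abelian subscheme $\mathcal B$. By the theorem of the kernel, a multiple of $P$ is then a constant section of the constant part of $\cA/\mathcal B$, and so $\mathcal B=\cA$.

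Since $P^*\HH_0$ is semisimple, the assertion for $P^*\HH$ is equivalent to the equality
\[\dim\Hom_\nabla(P^*\HH,P^*\HH_0)=\dim\Hom_\nabla(\OO_\CC,P^*\HH_0).\]
The same criterion applies to $P^*\V$, and the dimensions agree by \eqref{eq:DLLZ}.
\end{proof}

A coherent subsheaf which is stable under a connection is a subbundle. This gives the following fact, which we use several times.
\begin{itemize}
\item[$(*)$] Let $\mathcal E$ be a bundle with connection on an affine curve, and let $\mathcal E'$ be a subbundle. The linear forms vanishing on $\mathcal E'$, together with their derivatives up to some finite order, generate the annihilator of the largest horizontal subbundle of $\mathcal E'$.
\end{itemize}

\begin{prop}\label{prop:rank1}
Statement $(\dagger)$ holds if $g(P)\le1$.
\end{prop}

\begin{proof}
If $g(P)=0$, then $\ell=0$. Otherwise we replace $P$ by a multiple and assume that $g=g(P)=1$. If $P$ is degenerate, then on a finite \'etale cover it is a constant point of infinite order on a constant curve, so $|\ell|\gg1$.

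Now let $P$ be nondegenerate. Dividing $U$ into finitely many pieces, we may assume that $\CC$ is affine, with an \'etale coordinate $X$ and with $\Lie\cA$ free. By Lemma~\ref{lemma:mono} and $(*)$, the linear form $\deg$ is a combination of derivatives of $\pr$. Lemma~\ref{lemma:log} then gives regular functions $a_0,\dots,a_\kappa$ on $\CC$ such that
\begin{equation}\label{eq:Manin}
\sum_{j\le\kappa}a_j\frac{d^j\ell}{dX^j}=1
\end{equation}
near every $t\in U$ with $|\ell(t)|$ small. By the same lemma, the Taylor series $\hat\ell$ of $\ell$ at $t$ converges on a disc of fixed radius. By \eqref{eq:Manin}, its supremum on the disc of radius $r$ is $\gg r^\kappa$.

Suppose $\ell(t)\ne0$. Then the supremum equals $2|\ell(t)|$ for some $r\ll|\ell(t)|^{1/\kappa}$, so $\hat\ell$ has a zero in the disc of that radius. On this disc the analytic section $P-\exp\hat\ell$ is torsion, because it is torsion near $t$. Hence $\hat\ell=\ell$ there.
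\end{proof}

\begin{rem}
For a non-isotrivial elliptic scheme, the Picard--Fuchs operator sends the logarithm of $P$ to the value of the Manin map. Away from the zeroes of that value and the singularities of the operator, we may thus take $\kappa=2$ in \eqref{eq:Manin}. Higher derivatives are needed at the tangencies with complex Betti leaves counted in \cite[\S4]{UV}.
\end{rem}

\section{Limits of complex Betti leaves}\label{s:leaves}
This section and the next two prove the following compactness statement.

\begin{thm}\label{thm:compact}
Suppose $g(P)\ge2$. Then every sequence $t_n\in U$ with $\ell(t_n)\to0$ has a convergent subsequence.
\end{thm}

\subsection{Reductions}
Suppose that $t_n$ is a counterexample. Fix a non-principal ultrafilter on the indices. From now on, limits are taken along it, and we freely discard sets of indices not belonging to it. The $t_n$ converge to a point $x$ of the Berkovich curve $\CC^{\rm an}_{\C_p}$ which is not of type 1. We will derive a contradiction from the existence of a sequence with such a limit and with $\ell(t_n)\to0$.

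This situation persists if we shrink $\CC$, pass to a finite cover, replace $P$ by a multiple, or apply an isogeny. So we may assume that $g=g(P)\ge2$. Then $P$ is nondegenerate, since a constant image of infinite order would give $|\ell(t_n)|\gg1$.

Moreover, $\cA$ is not isotrivial. If it were, we could assume $\cA=A\times\CC$. The closure of $P(\CC)$ in $A$ would be a curve containing finitely many torsion points \cite{Raynaud}, and all other torsion points would stay a fixed distance from it \cite{Scanlon}. So $P(t_n)$ would converge in $A(\C_p)$, and $x$ would be of type 1.

Finally, we may assume that the algebraic monodromy group $G_0$ of $\HH_0$ is connected. It is then semisimple \cite[4.2.9]{Hodge2}.

\subsection{Chow forms of leaves}
Torsion multisections can be very steep. Near an ordinary fiber, for example, those of the form $z^{p^m}=q$ in Serre--Tate coordinates are nearly vertical. In other words, the vectors $h_y$ are unbounded. We therefore need to compactify the space of leaves in such a way that limits still have codimension $g$.

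Let $H\supset H_0$ be the fibers of $P^*\HH\supset P^*\HH_0$ at a complex base point. Let $G\cong H_0\rtimes G_0$ be the group of automorphisms of $H$ which preserve $\deg$ and induce an element of $G_0$ on $H_0$. It has no non-trivial characters, and it contains the monodromy of $\HH$. By Lemma~\ref{lemma:mono}, the monodromy of $P^*\HH$ is Zariski dense in it.

Transporting the fibers of $P^*(\FF\cap\HH_0)$ to the base point gives the period map from the universal cover of $\CC(\C)$ to $\Gr(g,H_0)$. Let $D_0$ be the Zariski closure of its image. It is irreducible and $G_0$-stable, of dimension $\delta$, say. Put
\[D=\{\Phi\in\Gr(g+1,H)\mid\Phi\not\subset H_0,\ \Phi\cap H_0\in D_0\}.\]
The fibers of $D\to D_0$ are affine spaces of dimension $g$, on which the translations act transitively. Hence $\dim D=\delta+g$, and the period map of $P^*\FF$ has Zariski dense image in $D$.

For $h\in H$ with $\deg h\ne0$, the set
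\[Y_h=\{\Phi\in D\mid h\in\Phi\}\]
is a projective variety of dimension $\delta$. In Pl\"ucker coordinates, it is the image of $D_0$ under the injective linear map $\wedge h:\bigwedge^gH_0\to\bigwedge^{g+1}H$. Apply this map to the Chow form of $D_0$, which is $G_0$-invariant. The result is a Chow form of $Y_h$, lying in
\[\mathsf N=\Big(\mathrm{Sym}^{\deg D_0}\textstyle\bigwedge^{g+1}H\Big)^{\tensor(\delta+1)},\]
and it is a homogeneous polynomial in $h$, of some degree $\nu$. So there is a $G$-linear map
\[\ch:H^{\tensor\nu}\to\mathsf N\]
such that $\ch(h^{\tensor\nu})$ is a Chow form of $Y_h$. Let $\Lambda\subset\mathsf N$ be the Zariski closure of the cone of these forms. Its non-zero points are Chow forms of effective cycles of dimension $\delta$.

By the Riemann--Hilbert correspondence, these data extend over $\cA$. After enlarging $K$, we obtain a bundle with connection $\NN$, a horizontal map $\ch:\HH^{\tensor\nu}\to\NN$, and a horizontal closed cone in $\NN$, again denoted $\Lambda$. Let $\II\subset\Lambda$ be the closed cone whose fiber at $Q$ consists of $0$ and the Chow forms of cycles passing through the point $\FF_Q$. For a torsion point $y$ we have $h_y\in\FF_y$, so
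\begin{equation}\label{eq:incidence}
0\ne\ch(h_y^{\tensor\nu})\in\II_y.
\end{equation}

\begin{prop}\label{prop:sweep}
Let $\Omega$ be any field containing $K$, and let $\gamma\in\CC(\Omega[[\epsilon]])$ be a non-constant arc. Let $\lambda\in\NN_{P\gamma(0)}\tensor\Omega[[\epsilon]]$ be non-zero, and suppose that its coordinates generate a field of transcendence degree at most $1$ over $\Omega$. Then the parallel transport of $\lambda$ along $P\gamma$ does not lie in $\II$.
\end{prop}

\begin{proof}
Transport $\FF$ back along $P\gamma$. This gives a point $\Phi$, with values in $\Omega[[\epsilon]]$, of the copy of $D$ at $\gamma(0)$. We claim that $\Phi$ is generic. Each graded piece of the homogeneous coordinate ring of $\overline D$ defines a bundle with connection on $\CC$. Because the period map has dense image, the kernel of evaluation at $P^*\FF$ contains no non-zero horizontal subbundle. By $(*)$, no non-zero element of the fiber at $\gamma(0)$ vanishes at $\Phi$. This proves the claim, so $\Phi$ has transcendence degree $\delta+g$ over $\Omega$.

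If the transport of $\lambda$ were in $\II$, then $\Phi$ would lie on a cycle of dimension $\delta$ with Chow form $\lambda$. Its transcendence degree would then be at most $\delta+1$, which contradicts $g\ge2$.
\end{proof}

\subsection{A part of the family which moves}\label{ss:chi}
Let $E$ be the center of the endomorphism algebra of the local system $H_1(\cA_t,\Q)$. It is a product of number fields of Hodge type $(0,0)$ \cite[4.2.8]{Hodge2}, so it lies in $\End(\cA)\tensor\Q$. After an isogeny, we may assume that the maximal order $\OO_E$ acts on $\cA$. We may also assume that all homomorphisms $\chi:E\to\overline K$ have values in $K$.

Over $\C$, the $\chi$-part of the homology has the form $W\tensor M$. Here $W$ is a complex variation of Hodge structure with irreducible monodromy, and $M$ is a constant one \cite[Prop.~1.13]{Deligne87}. Only two Hodge types occur in $W\tensor M$, so either $W$ or $M$ has a single type. If this were true of $W$ for every $\chi$, the Hodge filtration would be horizontal and $\cA$ would be isotrivial. \emph{We fix a $\chi$ for which $W$ has two types.} The Hodge subbundle of $W\tensor M$ is then $W'\tensor M$, with $W'$ a proper subbundle of $W$. Since $W$ is irreducible, it contains no non-zero horizontal subbundle.

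Let $\HH^\chi$ be the quotient of $\HH$ by the other eigenspaces of $\HH_0$. A superscript $\chi$ denotes the image in this quotient, or in the $\chi$-part of $\Lie\cA$. With Lemma~\ref{lemma:mono}, we find that
\begin{equation}\label{eq:moves}
P^*\FF^\chi\text{ contains no non-zero horizontal subbundle.}
\end{equation}

\section{Discs and ramification}\label{s:ram}
Let $\breve K$ be the completion of the maximal unramified extension of $K$. In this section, ``algebraic'' and ``conjugate'' refer to $\breve K$.

\subsection{A model}
By Gabber's lemma \cite{Gabber} and semistable reduction, after a finite cover we may assume that the completion of $\CC$ has a strictly semistable model over $\OO_K$, over which $\cA$ extends to a semi-abelian scheme $\GG$. Shrinking $\CC$ and blowing up the model, we arrange three further things: $\CC$ is affine with an \'etale coordinate $X$; the points at infinity are rational and reduce to distinct smooth points; and $\Lie\cA$ has a basis of eigenvectors for $E$. Let $\ell_i$ be the coordinates of $\ell$ in this basis.

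On the tube of a geometric point of the special fiber, choose a coordinate $T$ over $\breve K$ as follows. At a node, or at the reduction of a point at infinity, the part of the tube in $\CC$ is to be $\{\rho<|T|<1\}$ with $\rho\ge0$. At any other point, the tube is to be $\{|T-1|<1\}$. For $t\in\CC(\C_p)$, put
\[u=\frac{T}{T(t)}-1,\qquad\Delta_t=\{|u|<1\},\qquad\Delta_t(r)=\{|u|\le r\},\]
and write $\|\cdot\|_r$ for the supremum norm on $\Delta_t(r)$. The discs $\Delta_t$ are the connected components of the complement of the skeleton $\Sigma$ of the marked model. The points of $\Sigma$ have type 2 or 3.

We may now take $U$ to be the complement of small open discs about the points at infinity, so that $\Delta_t\subset U$ for $t\in U$. The form $dT/T$ generates the logarithmic differentials of the model on each tube. Hence $dX/du$, its inverse, and any regular function on $\CC$ are bounded on $\Delta_t$, uniformly for $t\in U$.

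\begin{lemma}\label{lemma:disc}
Let $Q$ be a section of $\cA$ and let $t$ be algebraic. If $Q(t)$ lies in the kernel of reduction of $\GG$, then so does $Q(t')$ for every $t'\in\Delta_t$.
\end{lemma}

\begin{proof}
It suffices to work over a closed subdisc $\Delta$, defined over a finite extension of $\breve K$. The pull-back of $\GG$ to the standard formal model of $\Delta$ has constant special fiber. We use Raynaud's uniformization in families (\cite[\S1]{BL}; see also \cite[Chs.~II, III]{FC}). It presents $\cA|_\Delta$ as the quotient by a lattice of an extension $\widetilde\GG$ of a formal abelian scheme $\mathcal B$ by a split torus, with the formal completion of $\GG$ as an open subgroup of $\widetilde\GG$.

The disc is contractible, so $Q$ lifts to $\widetilde\GG$, and we choose the lift whose value at $t$ is in the kernel of reduction. Its image in $\mathcal B$ has constant reduction, since an abelian variety contains no rational curve. So this image lies in the formal group of $\mathcal B$, over which the torus torsor is trivial. The toric coordinates of the lift are then units on $\Delta$. Any such unit $f$ satisfies $|f/f(t)-1|<1$, and the lemma follows.
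\end{proof}

Applying the lemma to a multiple of $P$ shows that $\ell$ is analytic on each $\Delta_t$. A non-zero analytic function on a disc vanishes only at points of type 1. Therefore
\begin{equation}\label{eq:skeleton}
x\in\Sigma.
\end{equation}

\begin{lemma}\label{lemma:zeros}
There is an integer $J$ such that the following holds for any small enough fixed $r>0$. Let $t\in U$ with $|\ell(t)|$ small, and put $y=y(t)$. Then:
\begin{enumerate}
\item each non-zero $\ell_i$ has at most $J$ zeroes in $\Delta_t(r)$;
\item $1\ll|h_y^\chi|\ll\|\ell^\chi\|_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The derivatives of a coordinate of $\pr$ span a finitely generated module over $\OO(\CC)$. So by Lemma~\ref{lemma:log}, $\ell_i$ satisfies a monic linear differential equation in $d/du$, of some fixed order $J$, whose coefficients are uniformly bounded on $\Delta_t$. Its Taylor coefficients $c_n$ therefore satisfy $|c_n|\le M^n\max_{j<J}|c_j|$, with $M$ independent of $t$. For small $r$, only terms of degree less than $J$ can dominate on $\Delta_t(r)$. This gives (1).

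In (2), the first inequality holds because $\deg h_y=1$. By \eqref{eq:moves} and $(*)$, the value at $t$ of a horizontal section of $P^*\HH^\chi$ is bounded by finitely many derivatives of its projection. With Lemma~\ref{lemma:log}, this gives the second.
\end{proof}

We write $\dd_L$ for the different of a finite extension $L$ of $\breve\Q_p$.

\begin{prop}\label{prop:ram}
Fix $r>0$ small enough. Let $t\in U$ be algebraic, with $|\ell(t)|$ small and with at most $J$ conjugates in $\Delta_t(r)$. Let $\alpha\in\OO_E$ kill $y=y(t)$, and suppose that $\chi(\alpha)\ne0$ and $|\chi'(\alpha)|\le|\chi(\alpha)|$ for all $\chi':E\to K$. Then $L=\breve K(t)$ satisfies
\[|\dd_L|\gg|\chi(\alpha)|\,|h_y^\chi|,\]
with a constant independent of $t$ and $\alpha$.
\end{prop}

\begin{proof}
The point $\alpha P(t)=\exp(\alpha\ell(t))$ is in the kernel of reduction. By Lemma~\ref{lemma:disc}, the same is true of $\alpha P$ on all of $\Delta_t$. Choose formal parameters $z_1,\dots,z_g$ along the zero section of $\GG$ over the tube containing $t$, defined over $\breve K$. Then
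\[\phi=\sum_jz_j(\alpha P)\,\frac\partial{\partial z_j}\]
is an analytic section of $\Lie\cA$ over $\Delta_t$, with $|\phi|\ll1$. By the Schwarz lemma, $\|z_j(\alpha P)\|_r\le r$. The formal logarithm is the identity to first order, so $\|\phi-\alpha\ell\|_r\ll r\|\phi\|_r$.

For small $r$, there is therefore a coordinate $i$ with
\[\|\phi_i-(\alpha\ell)_i\|_r<\|\phi_i\|_r=\|\alpha\ell\|_r\gg|\chi(\alpha)|\,|h_y^\chi|\gg|\chi(\alpha)|.\]
Since $(\alpha\ell)_i$ is a constant multiple of $\ell_i$, the function $\phi_i$ has at most $J$ zeroes in $\Delta_t(r)$. It has at least one, say $t'$, because $|\phi_i(t)|\ll|\chi(\alpha)|\,|\ell(t)|$ is smaller than $\|\phi_i\|_r$.

Let $f$ be the minimal polynomial of $T(t')$ over $\breve K$, of degree $e$, and write its roots as $T_j=T(t)(1+u_j)$. All $|u_j|$ are at most 1. If $|u_j|<1$, the corresponding conjugate of $t'$ lies in $\Delta_t$ and is a zero of $\phi_i$. Dividing $\phi_i$ by the factors $u-u_j$ with $r<|u_j|<1$ gives Jensen's inequality
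\[\|\phi_i\|_r\ll\prod_{|u_j|>r}|u_j|.\]

Let $L_0\subset L$ be the fixed field of the stabilizer of $\Delta_t(r)$, and put
\[\beta=\sum_{|u_j|\le r}\frac{T_j^{e-1}}{f'(T_j)}\in L_0.\]
The conjugates of $\Delta_t(r)$ partition the roots of $f$, so $\mathrm{Tr}_{L_0/\breve K}\,\beta=1$. Also, $\beta$ is the sum of the residues in $\Delta_t(r)$ of $(1+u)^{e-1}du/\prod_j(u-u_j)$, a form with at most $J$ poles there. Hence
\[|\beta|\le r^{1-J}\prod_{|u_j|>r}|u_j|^{-1}\ll\|\phi_i\|_r^{-1}.\]
Since $\beta/p$ is not in the inverse different of $L_0/\breve K$, we obtain $|\dd_{L_0}|\gg\|\phi_i\|_r$. Finally $[L:L_0]\le J$, so $|\dd_L|\gg|\dd_{L_0}|$.
\end{proof}

\subsection{Preparing the sequence}\label{ss:prepare}
By \eqref{eq:skeleton}, a given rational function has no zero or pole on $\Delta_{t_n}(r)$ for almost all $n$. So moving $t_n$ within this disc does not change $x$.

First move $t_n$ slightly to make it algebraic. If $\ell(t_n)\neq0$, Lemma~\ref{lemma:zeros}(2) gives an $r'<r$ with $\|\ell\|_{r'}=2|\ell(t_n)|$. Some non-zero $\ell_i$ then has a zero in $\Delta_{t_n}(r')$, and we replace $t_n$ by it. We still have $\ell(t_n)\to0$. In all cases the conjugates of $t_n$ are now zeroes of a non-zero $\ell_i$, so at most $J$ of them lie in $\Delta_{t_n}(r)$.

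Put $L_n=\breve K(t_n)$ and $y_n=y(t_n)\in\cA(L_n)$. Let $\pp$ be the prime of $\OO_E$ over $p$ determined by $\chi$. Choose $\alpha_n$ in the annihilator of $y_n$, with the least possible valuation at $\pp$ and with large valuation at the other primes over $p$. Proposition~\ref{prop:ram} gives
\begin{equation}\label{eq:mu}
|\chi(\alpha_n)|\ll\mu_n\ll|\dd_{L_n}|,\qquad\text{where }\mu_n:=|\chi(\alpha_n)|\,|h^\chi_{y_n}|.
\end{equation}

\section{Periods and algebraic families of leaves}\label{s:periods}
For a complete algebraically closed field $\Omega\supset\C_p$, let $B^+(\Omega)=B_\dR^+(\Omega)$. This is a complete discrete valuation ring with uniformizer $\xi=p-[p^\flat]$ and residue map $\theta:B^+(\Omega)\to\Omega$. It contains the algebraic closure of $\breve K$. Put $B_k(\Omega)=B^+(\Omega)/\xi^k$. We omit $\Omega$ when $\Omega=\C_p$. In this section, implied constants may depend on $k$.

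Let $A_k=A_{\inf}/\xi^k$, so that $B_k=A_k[1/p]$. For an integer $m\ge0$, let $|\cdot|_m$ be the norm on $B_k$, with values in $p^\Z\cup\{0\}$, whose unit ball is the ring $A_k[\xi/p^m]$. Changing $m$ by a bounded amount changes this norm by a bounded factor.

\begin{lemma}\label{lemma:lift}
If $L/\breve\Q_p$ is finite and $|\dd_L|\ge p^{-m}$, then $|a|_m\ll|a|$ for all $a\in L$, with a constant depending only on $p$ and $k$.
\end{lemma}

\begin{proof}
Write $\OO_L=\breve\Z_p[\varpi]$, where $\varpi$ is a uniformizer with minimal polynomial $f$. Write $f'=p^df_1$ with $f_1$ primitive. Then $|p|<|f_1(\varpi)|\le1$ and $d\le m$. Lift $\varpi$ to $b\in A_k$. Then $f(b)\in\xi A_k$, and $f_1(b)$ divides $p^k$ in $A_k$. The image of $\varpi$ in $B_k$ is $b+Y$, where $Y\in\xi B_k$ solves
\[\frac{f(b)}{p^d}+\sum_{1\le j<k}f_1^{(j-1)}(b)\frac{Y^j}{j!}=0.\]
By reversion of series, $Y$ is a universal polynomial over $\Q$ in $f(b)/p^d$, $f_1(b)^{-1}$ and the $f_1^{(j)}(b)$. Hence $|Y|_m\ll1$. Taylor's formula and $Y^k=0$ now bound $\OO_L$.
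\end{proof}

\subsection{The comparison isomorphism}
To say that $\V$ is de Rham means that there is a horizontal, filtered isomorphism $\V\tensor\OO\mathbb B_\dR\cong\HH\tensor\OO\mathbb B_\dR$ on the pro-\'etale site \cite[\S\S6--8]{Scholze}. A point $s\in\cA(B^+(\Omega))$ determines a homomorphism from a stalk of $\OO\mathbb B^+_\dR$ to $B^+(\Omega)$. We use the isomorphism through the following two consequences.

(a) For each such $s$ there is an isomorphism
\[e_s:\V_{\theta(s)}\tensor B^+(\Omega)\ \xrightarrow{\ \sim\ }\ \FF_s+\xi\HH_s.\]
It is natural in $\Omega$ and in the local system. In particular, it commutes with $E$ on $\T_0$, and $e_y(v_y)=h_y$ for an algebraic torsion point $y$. If $\theta(s)=\theta(s')$, then $e_s$ and $e_{s'}$ differ by parallel transport. Modulo $\xi^k$, parallel transport is given by a finite Taylor sum in \'etale coordinates.

(b) The set $\pi^{-1}(U)$ is covered by finitely many affinoids over $\C_p$, each having a connected affinoid perfectoid pro-finite-\'etale cover, with ring $R$, on which $\V$ is a constant space $V$ and $\T$ is a constant lattice. On such a cover, $\OO\mathbb B^+_\dR$ is a power series ring over $B^+(R)$ \cite[Prop.~6.10]{Scholze}. Setting the variables to zero gives a point $s_R\in\cA(B^+(R))$ and a linear map $V\to\HH_{s_R}$. This map specializes to the one in (a) at every point $R\to\Omega$.

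For $w\in\V_{\theta(s)}^{\tensor\nu}$, put
\[\omega_s(w)=\ch\left(e_s^{\tensor\nu}(w)\right)\in\NN_s.\]

\begin{lemma}\label{lemma:kernel}
The kernel of $\omega_s$ on $V^{\tensor\nu}$ is the same at all points $R\to\Omega$ over $\C_p$ and for all lifts $s$.
\end{lemma}

\begin{proof}
Let $b$ be the rank of the kernel of $\ch$. Since $G$ has no characters, the determinant of this kernel is spanned by a global horizontal section of $\bigwedge^b\HH^{\tensor\nu}$. By \eqref{eq:DLLZ}, that section comes from an element $\eta\in H^0(\cA_{\overline K},\bigwedge^b\V^{\tensor\nu})\tensor B_\dR$. On our connected cover, $\eta$ is a constant element of $\bigwedge^bV^{\tensor\nu}\tensor B_\dR$. Now $\omega_s(w)=0$ if and only if $w\wedge\eta=0$.
\end{proof}

\subsection{Passing to the limit}
Let $F$ be the ring of bounded sequences in $\C_p$, modulo those with limit $0$. It is a complete algebraically closed extension of $\C_p$. The $t_n$ define a point $t\in\CC(F)$ lying over $x$, and the $y_n$ define the point $P(t)$. Apply the functor $A_{\inf}$ to $\prod_n\OO_{\C_p}\to\OO_F$. This gives a ring homomorphism $\lim$ from $|\cdot|_0$-bounded sequences in $B_k$ to $B_k(F)$, and it kills null sequences.

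We may assume that all the $y_n$ lie in one affinoid as in (b), inside an affine open subset of $\cA$ which has \'etale coordinates and on which our bundles are free. Lift $y_n$ to a point $R\to\C_p$. Together these lifts give a point $R\to F$. Specializing $s_R$, we obtain points
\[s_n\in\cA(B^+)\qquad\text{and}\qquad s_\infty=\lim s_n\in\cA(B^+(F)).\]
The coordinates of $s_n$ and the matrices of $e_{s_n}$ are $|\cdot|_0$-bounded in every $B_k$, and $\lim e_{s_n}=e_{s_\infty}$.

Let $v_n=v_{y_n}\in V$. Fix a complement to the kernel in Lemma~\ref{lemma:kernel}. By \eqref{eq:incidence}, it contains a vector $w_n$ of norm 1 which is proportional to $v_n^{\tensor\nu}$ modulo the kernel. Since $\Q_p$ is locally compact, the $w_n$ have a limit $w$, and
\begin{equation}\label{eq:nonzero}
\omega_{s_\infty}(w)\ne0.
\end{equation}

The point $y_n$ has a second lift to $B^+$, coming from the inclusion $L_n\subset B^+$. We denote it by $\tilde y_n$, and we define $\tilde t_n$ in the same way. By \eqref{eq:incidence},
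\begin{equation}\label{eq:relation}
\omega_{\tilde y_n}(w_n)\in\II.
\end{equation}
Choose integers $m_n\ge0$ with $p^{-m_n}\asymp\mu_n$. We may arrange that either $m_n\to\infty$ or $m_n=0$ for all $n$. By \eqref{eq:mu} and Lemma~\ref{lemma:lift}, for every $k$:
\begin{equation}\label{eq:close}
\begin{gathered}
\text{the coordinates of $\tilde t_n$ and $\tilde y_n$ are bounded for $|\cdot|_{m_n}$,}\\
\text{and those of $\tilde y_n$ and $P(\tilde t_n)$ differ by null sequences for $|\cdot|_{m_n}$.}
\end{gathered}
\end{equation}

\begin{prop}\label{prop:wild}
The case $m_n\to\infty$ is impossible.
\end{prop}

\begin{proof}
There is an isomorphism
\[(\OO_{\C_p}/p^m)[\epsilon]/\epsilon^k\ \xrightarrow{\ \sim\ }\ A_k[\xi/p^m]/p^m,\qquad\epsilon\mapsto\xi/p^m,\]
as one checks on the graded pieces of the $\xi$-adic filtration. Since $m_n\to\infty$, it gives a ring homomorphism $\lim_\epsilon$ from sequences bounded for $|\cdot|_{m_n}$ to $F[\epsilon]/\epsilon^k$. This homomorphism kills null sequences, and it sends a $|\cdot|_0$-bounded sequence $b_n$ to the constant $\lim\theta(b_n)$. These maps are compatible as $k$ varies.

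Thus $\lim_\epsilon s_n$ is the constant arc $P(t)$. By \eqref{eq:close}, $\gamma=\lim_\epsilon\tilde t_n$ is an arc in $\CC(F[[\epsilon]])$ with $\gamma(0)=t$, and $\lim_\epsilon\tilde y_n=P\gamma$.

Any vector over $B^+$ can be expanded as $\sum_j\hat a_j\xi^j$, where $\hat a_j$ has coordinates in $A_{\inf}[1/p]$ and $a_j=\theta(\hat a_j)$ satisfies $|\hat a_j|_0\le p|a_j|$. For a sequence which is $|\cdot|_0$-bounded in every $B_k$, each coefficient is bounded.

\emph{An algebraic family.} Expand $\omega_{s_n}(w_n)=\sum_j\hat a_{n,j}\xi^j$ in this way. By \eqref{eq:nonzero}, there is a $j_0$ with $\lim|a_{n,j_0}|>0$. Choose powers $c_n$ of $p$ with
\[|c_n|\asymp\max_{j\le j_0}|a_{n,j}|\,p^{-jm_n}.\]
The vectors $a_{n,j}\,p^{jm_n}/c_n$ are bounded for $j\le j_0$, and at least one of these sequences has a non-zero limit. For $j>j_0$ they tend to $0$. Hence
\[\lambda={\textstyle\lim_\epsilon}\ c_n^{-1}\omega_{s_n}(w_n)\]
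is a non-zero \emph{polynomial} in $\epsilon$. The Taylor sums for parallel transport and the equations of the cone $\II$ are preserved by $\lim_\epsilon$. So \eqref{eq:relation} shows that the transport of $\lambda$ along $P\gamma$ lies in $\II$. By Proposition~\ref{prop:sweep}, $\gamma$ must be constant.

\emph{The arc moves.} Fix $v\in\T$ of degree 1, and put $a'_n=\alpha_n(v-v_n)$. By \eqref{eq:mu}, $\chi(\alpha_n)\to0$. By \eqref{eq:class} and the choice of $\alpha_n$, the vector $a'_n$ lies in $\T_0$, and its $\pp$-component is not divisible by $\pp$. The limit $a'\in\T_0$ therefore has a non-zero $\pp$-component. So the $\chi$-component of $a'$ in $\T_0\tensor K$ is non-zero.

Consider
\[b_n=\chi(\alpha_n)\,e_{s_n}(v_n)^\chi=\chi(\alpha_n)\,e_{s_n}(v)^\chi-e_{s_n}(a'_n)^\chi.\]
This sequence is $|\cdot|_0$-bounded, and $\lim b_n=-e_{s_\infty}(a')^\chi$. Expand $b_n\equiv\hat b_{n,0}+\hat b_{n,1}\xi$ modulo $\xi^2$, and put $b_1=\lim b_{n,1}$. We have $|b_{n,0}|=\mu_n\asymp p^{-m_n}$. It follows that
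\[\lim b_n\equiv\xi b_1\pmod{\xi^2}\qquad\text{and}\qquad{\textstyle\lim_\epsilon}\ p^{-m_n}b_n\equiv b_0+b_1\epsilon\pmod{\epsilon^2}\]
for some $b_0$.

The transport of $b_n$ to $\tilde y_n$ is $\chi(\alpha_n)h^\chi_{y_n}$, which lies in $\FF^\chi$. As $\gamma$ is constant, we conclude that $b_1\in\FF^\chi_{P(t)}$. Therefore
\[e_{s_\infty}(a')^\chi\in\xi\left(\FF^\chi+\xi\HH^\chi\right).\]
By (a), the $\chi$-component of $a'$ is then divisible by $\xi$. Since it is a vector over $K$, it is zero. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:tame}
The case $m_n=0$ is impossible.
\end{prop}

\begin{proof}
By \eqref{eq:close}, $\tau=\lim\tilde t_n$ is a lift of $t$ to $B^+(F)$, and $\lim\tilde y_n=P\tau$. By \eqref{eq:nonzero} and \eqref{eq:relation},
\begin{equation}\label{eq:tau}
0\ne\omega_{P\tau}(w)\in\II.
\end{equation}
Let $K_x\subset F$ be the completed residue field of $x$, let $\Gamma$ be its absolute Galois group, and let $\Omega\subset F$ be its completed algebraic closure. Then $t\in\CC(\Omega)$, and $\Gamma$ acts on $\Omega$ and on $V=\V_{P(t)}$. Let $B=B^+(\Omega)[1/\xi]$. Except where we refer to $\Gamma$, the topology used in the next three steps is the $\xi$-adic one.

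\emph{The lift $\tau$ is defined over $B$.} Fix a lift $\hat X\in B^+(\Omega)$ of $X(t)$. The lifts of $t$ are the points $\tau_q$ with $X(\tau_q)=\hat X+\xi q$. By (a), the condition
\begin{equation}\label{eq:system}
\omega_{P\tau_q}(w')\in\II
\end{equation}
is the vanishing of finitely many restricted power series over $B^+(\Omega)$ in $q$ and the coordinates of $w'$. For $w'=w$, these series in $q$ are not all zero. This follows from Proposition~\ref{prop:sweep}, applied over $B$ with $\lambda$ constant. By Weierstrass preparation, the value of $q$ belonging to $\tau$ is algebraic over $B$. Finite extensions of $B$ are totally ramified, whereas $\xi$ remains a uniformizer of $B^+(F)$. So $\tau\in\CC(B^+(\Omega))$. By naturality, $(\sigma\tau,\sigma w)$ satisfies \eqref{eq:tau} for every $\sigma\in\Gamma$.

\emph{A dimension count.} Let $O$ be the Zariski closure of $\Gamma w$ in the affine space $V^{\tensor\nu}$, and let $d=\dim O$. Consider the reduced affinoid over $B$ which consists of the solutions $(q,w')$ of \eqref{eq:system} in the unit polydisc with $w'\in O$. Let $\ZZ$ be an irreducible component which contains some $(\sigma\tau,\sigma w)$ and on which $q$ takes infinitely many values. We claim that $\dim\ZZ<d$.

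Suppose not, and choose a general point of $\ZZ$ over $\overline B$. There $\ZZ$ is smooth, $dq\ne0$, and the left side of \eqref{eq:system} is non-zero. If the projection $\ZZ\to O$ is not an immersion there, its fiber contains a formal arc on which $q$ varies. If it is an immersion, then it is \'etale over a smooth point of $O$. In that case, take an algebraic curve in $O$ through this point, smooth there and tangent to a direction on which $dq\neq0$, and lift its germ to $\ZZ$. Either way, we obtain a formal arc in $\ZZ$ on which $q$ varies and $w'$ has transcendence degree at most 1. This contradicts Proposition~\ref{prop:sweep} over $\overline B$, and the claim follows.

\emph{The orbit of $\tau$ is finite.} The flat formal models of these components have special fibers of dimension less than $d$. Their images in $O_\Omega$ therefore lie in a proper closed subset $O'$. The vectors $\sigma w$ have coordinates in $\Q_p$, and so they are unchanged by $\theta$. If $\sigma w\notin O'$, then $(\sigma\tau,\sigma w)$ lies on one of the remaining components, so $\sigma\tau$ belongs to a fixed finite set. The set of such $\sigma$ is non-empty and open in the profinite group $\Gamma$. Finitely many of its translates cover $\Gamma$. Hence $\Gamma\tau$ is finite.

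\emph{No lift of $t$ has a finite orbit.} By \eqref{eq:skeleton}, $x$ has type 2 or 3. After adding an algebraic constant to $X$, we may thus assume that $x$ induces on $\C_p(X)$ the Gauss norm of a disc centered at $0$. Let $K'$ be the completion of $\C_p(X)$. Its absolute Galois group $\Gamma'$ contains $\Gamma$ with finite index. Averaging $X(\tau)$ over its finite $\Gamma'$-orbit gives a $\Gamma'$-invariant lift of $X\in\Omega$ to $B_2(\Omega)$.

Choose compatible $p$-power roots $X^\flat$ of $X$, with Kummer character $\psi:\Gamma'\to\Z_p$. Write the invariant lift as $[X^\flat](1+c\,\mathbf t)$, where $c\in\Omega$ and $\mathbf t$ is Fontaine's period of $\Z_p(1)$. Invariance means that
\[c-\sigma c=\psi(\sigma)\qquad(\sigma\in\Gamma').\]
By the Ax--Sen--Tate theorem, $c$ lies in the completion of $K'(X^{1/p^\infty})$. The monomials $X^a$ with $a\in\Z[1/p]\cap[0,1)$ form an orthogonal basis of this completion over $K'$. Taking the coefficient of $X^0$ is thus a continuous $\Gamma'$-invariant projection onto $K'$. Applying it to the last equation gives $\psi=0$. This is absurd, since $X$ is not a $p$-th power in $K'$.
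\end{proof}

Propositions~\ref{prop:wild} and~\ref{prop:tame} complete the proof of Theorem~\ref{thm:compact}.

\section{Distance to torsion}\label{s:main}
We return to the notation of the introduction.

\begin{proof}[Proof of the Main Theorem]
Suppose that $g(P)\ge2$. The set $Z(P)\cap U$ is closed, and it is compact by Theorem~\ref{thm:compact}. It is also discrete, because $\ell$ is locally analytic and vanishes identically on no disc. So it is finite.

By Theorem~\ref{thm:compact} again, $|\ell|$ has a positive lower bound on the complement in $U$ of any neighborhood of this set. With \eqref{eq:dist}, this gives (2). Let $\kappa\ge1$ bound the orders of vanishing of $\ell$ at the points $t_0\in Z(P)\cap U$. On a small disc about $t_0$, the function $\ell$ is analytic and $|\ell(t)|\gg d(t,t_0)^\kappa$. This proves $(\dagger)$ when $g(P)\ge2$, and Proposition~\ref{prop:rank1} covers the other cases. Part (1) follows from $(\dagger)$ and \eqref{eq:dist}.
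\end{proof}

Here is the statement asked for in \cite[Question~1.1]{LZ}, for a section over a curve.

\begin{cor}
Let $U$ be a bounded domain. There is an $\varepsilon>0$ such that every analytic torsion section of $\cA$ over $U$ which does not meet $P$ stays at distance at least $\varepsilon$ from $P$.
\end{cor}

\begin{proof}
Suppose that a torsion section $s$ comes very close to $P$ at $t\in U$. Then $|\ell(t)|$ is small and $s(t)=y(t)$. The disc about $t$ given by $(\dagger)$ lies in $U$. On this disc $s=P-\exp\ell$, since both sides are torsion sections and they agree at $t$. So $s$ meets $P$ at a zero of $\ell$.
\end{proof}

The theorem also bounds how near the multiples of $P(t)$ come to the origin, uniformly in the multiple and in the fiber.

\begin{cor}
With $U$ and $\kappa$ as in the Main Theorem, there is a $c>0$ such that
\[d(nP(t),O)\ge c\,|n|\,d(t,Z(P))^\kappa\qquad\text{for all $t\in U$ and all $n\ge1$.}\]
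\end{cor}

\begin{proof}
If $nP(t)$ is close to $O$, then $d(nP(t),O)\asymp|n|\,|\ell(t)|$. Now apply \eqref{eq:dist} and the Main Theorem.
\end{proof}

\subsection{Examples}
\subsubsection{Two points on Legendre}
Let $E_t$ be the curve $y^2=x(x-1)(x-t)$, and let $P_2$ and $P_3$ be points with $x=2$ and $x=3$, as in \cite{MZ10} and \cite[\S4]{UV}. They are independent sections over a cover of the $t$-line, so $g((P_2,P_3))=2$. Stoll \cite{Stoll} showed that they are never torsion at the same $t$. So for every prime $p$ and every $M>0$, there is a $c>0$ such that
\[\max\left(|\log P_2(t)|,|\log P_3(t)|\right)\ge c\]
for all $t\in\C_p\setminus\{0,1\}$ with $|j(E_t)|\le M$. Nothing similar holds for the distance to torsion over $\C$, where the torsion is dense in each fiber.

\subsubsection{A family of Jacobians}
Let $\cA_t$ be the Jacobian of $y^2=x^6+x+t$, and let $P$ be the difference of the two points at infinity. The torsion parameters of $P$ are those for which $x^6+x+t$ satisfies a polynomial Pell equation; see \cite{MZ20}. The generic fiber is simple and $P$ has infinite order, so $g(P)=2$. On a bounded domain of smooth fibers, and for any $p$, the point $P(t)$ thus stays a fixed distance from the torsion of $\cA_t$ once $t$ avoids a neighborhood of these finitely many parameters.

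\end{document}
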